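\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\title{Completely metrizable ANR groups are Hilbert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57N20, 57N17, 54H11, 46A13, 46A16}
\keywords{Topological group, ANR, non-separable Hilbert manifold, convex set,
locally finite approximation property, the small box product, LF-space.}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\cbox}{\boxdot}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Let $G$ be a topological group whose underlying space is a completely
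metrizable ANR. In 1981 Dobrowolski and Toru\'nczyk proved that $G$ is a
Hilbert manifold provided it is separable. We prove that the same holds in
every weight. The proof also shows that each non-separable completely
metrizable convex AR in a linear metric space is homeomorphic to a Hilbert
space. In addition, we prove the conjecture of Banakh and Repov\v s on small
box products, and so extend the result on groups to direct limits of
complemented towers.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the problem of recognizing infinite-dimensional manifolds
among topological groups (cf.\ \cite{BMRSY, BMSY, BZ, DT}).
All spaces are Hausdorff and all maps are continuous. By an AR (ANR) we mean an
absolute (neighborhood) retract for metrizable spaces. For a cardinal $\kappa$
let $l_2(\kappa)$ denote the Hilbert space with an orthonormal basis of
cardinality $\kappa$. A {\em Hilbert manifold} is a paracompact space locally
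homeomorphic ($\approx_\ell$) to some $l_2(\kappa)$, where $\kappa$ may be
finite. The symbol $\approx_{(\ell)}$ stands for a homeomorphism ($\approx$) in
the AR case of a statement and for $\approx_\ell$ in the ANR case.

Every Hilbert manifold is a completely metrizable ANR. Dobrowolski and
Toru\'nczyk \cite{DT} proved the converse for {\em separable} topological
groups. Their theorem is an infinite-dimensional counterpart of the solution of
Hilbert's fifth problem. The non-separable case was left open, although
Toru\'nczyk \cite{Tor81} had shown that a Fr\'echet space of any weight is
homeomorphic to a Hilbert space.

The best result on this problem known to us is due to Banakh and Zarichnyy
\cite{BZ}. A space $X$ has the {\em locally finite approximation property}
(LFAP) if for each open cover $\U$ of $X$ there are maps $f_n : X \to X$
$(n \in \IN)$ which are $\U$-near to $\id_X$ and such that the family
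$(f_n(X))_{n\in\IN}$ is locally finite in $X$. In \cite{BZ} the converse is
obtained in all weights, for groups and for convex sets in linear metric
spaces, under the additional assumption of LFAP. Later, Banakh and Cauty
\cite{BC} removed this assumption for non-separable convex sets in Fr\'echet
spaces. Here we remove it for arbitrary groups, and for convex sets without
local convexity. Our main results read as follows.

\begin{theorem}\label{thm_group}
A topological group is (locally) homeomorphic to a Hilbert space if and only if
it is a completely metrizable AR (ANR). More precisely, let $G$ be such a group
and $\kappa$ the weight of its identity component.
\begin{enumerate}
\item If $G$ is not locally compact, then $G \approx_{(\ell)} l_2(\kappa)$.
\item If $G$ is locally compact, then $G \approx_{(\ell)} \IR^n$ for some
$n \geq 0$.
\end{enumerate}
In particular, every complete linear metric space which is an AR is
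homeomorphic to a Hilbert space.
\end{theorem}

\begin{theorem}\label{thm_convex}
A non-separable convex subset of a linear metric space is homeomorphic to a
Hilbert space if and only if it is a completely metrizable AR.
\end{theorem}

The new part of Theorem~\ref{thm_group} is (1) for uncountable $\kappa$. By
Cauty's example \cite{Cau}, a complete linear metric space need not be an AR.

The method comes from the work of Banakh, Mine, Sakai and Yagasaki
\cite[Section 4]{BMSY} on the group $C(X,G)$ with the Whitney topology. They
cut a non-compact space $X$ into compact pieces $L_i$, so that the even pieces
and the odd pieces form two discrete families. A map $X \to G$ is then written
as a product of two factors, one for each family, and the resulting parts are
put together by the multiplication map of a small box product. We use this
scheme to construct maps instead of decomposing them. For $X = [0,\infty)$ it
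gives rays of arbitrarily small diameter in $G$ which eventually leave every
ball of a fixed radius. Products of these rays form the maps required in LFAP.
All the rays lie in one separable subgroup $H$, and the non-separability of $G$
is handled in the coset space $G/H$.

The groups studied in \cite{BMSY} are modeled on {\em LF-spaces}, that is, on
locally convex direct limits of towers of Fr\'echet spaces (the towers may be
constant). To carry Theorem~\ref{thm_group} over to such groups we prove the
next theorem, which was conjectured by Banakh and Repov\v s
\cite[Conjecture 1.4]{BR}. They proved it under an extra hypothesis on the base
points. The notation is explained in Section 2.

\begin{theorem}\label{thm_box}
Let $(X_n)_{n\in\IN}$ be pointed spaces. If each finite product
$X_1 \times \dots \times X_n$ is homeomorphic to (an open subset of) a Hilbert
space, then $\cbox_{n\in\IN} X_n$ is homeomorphic to (an open subset of) an
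LF-space.
\end{theorem}

\begin{corollary}\label{cor_tower}
Let a topological group $G$ be the union of a tower
$G_1 \subset G_2 \subset \cdots$ of closed subgroups which are completely
metrizable ARs (ANRs). Suppose that the multiplication map
$p : \cbox_{n\in\IN} G_n \to G$ is open and that each projection
$G_{n+1} \to G_{n+1}/G_n$ is a (locally) trivial bundle. Then $G$ is (locally)
homeomorphic to an LF-space.
\end{corollary}

The criterion \cite[Theorem 1.6]{BMRSY} assumes in addition that each $G_n$ is
a Hilbert manifold, and that infinitely many of the spaces $G_{n+1}/G_n$ are
non-discrete and have no $Z$-points other than strong ones.

%%%%%%%%%%%%%%

\section{Hilbert manifolds and small box products}

This section collects the known results which we use. Only the first two of
them are needed for Theorems~\ref{thm_group} and~\ref{thm_convex}.

\begin{theorem}[{\rm\cite{DT}}]\label{thm_DT}
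A separable completely metrizable AR (ANR) group is (locally) homeomorphic to
$l_2$ or to some $\IR^n$.
\end{theorem}

\begin{theorem}[{\rm\cite{BZ}}]\label{thm_BZ}
Let $X$ be a topological group or a convex set in a linear metric space. If $X$
is a completely metrizable AR (ANR) with LFAP, then $X$ is (locally)
homeomorphic to an infinite-dimensional Hilbert space.
\end{theorem}

A closed set $A$ in a space $N$ is a {\em strong $Z$-set} if for each open
cover $\U$ of $N$ there is a map $\psi : N \to N$, $\U$-near to $\id_N$, such
that the closure of $\psi(N)$ misses $A$. A map is a {\em near-homeomorphism}
if it is $\U$-near to a homeomorphism for each open cover $\U$ of its target.
In the following list, (1) is proved in \cite{Tor74} and (5) in \cite{Tor85}.
For the other items see \cite{BP, Sak}.

\begin{theorem}\label{thm_Hilbert}
Let $E$ be an infinite-dimensional Hilbert space and $M$ an $E$-manifold.
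\begin{enumerate}
\item If $W$ is a completely metrizable ANR whose weight does not exceed that
of $E$, then $W \times E$ is an $E$-manifold.
\item The projection $M \times E \to M$ is a near-homeomorphism,
$M \times [0,1] \approx M$, and the closed unit ball of $E$ is homeomorphic to
$E$.
\item If $M$ is connected, then it is homeomorphic to an open subset of $E$.
Each homotopy equivalence between $E$-manifolds is homotopic to a
homeomorphism.
\item If two embeddings of a compact space into $M$ are homotopic, then one is
the composition of the other with a homeomorphism of $M$.
\item If $A$ is a strong $Z$-set in a completely metrizable ANR $N$ and
$N \setminus A$ is an $E$-manifold, then $N$ is an $E$-manifold.
\end{enumerate}
\end{theorem}

For pointed spaces $(X_n, *_n)$, $n \in \IN$, the {\em small box product}
$\cbox_{n\in\IN} X_n$ consists of the sequences $(x_n)_{n\in\IN}$ with
$x_n = *_n$ for almost all $n$. Its topology is generated by the traces of the
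products $\prod_n U_n$ of open sets $U_n \subset X_n$. It is the increasing
union of the finite products $X_1 \times \dots \times X_n$. A group is always
pointed by its unit $e$. For subgroups $G_n$ of a topological group $G$ we have
the continuous {\em multiplication map} (cf.\ \cite[Section 2]{BMSY})
$$p : \cbox_{n\in\IN} G_n \to G, \quad
p(x_1, \dots, x_n, e, e, \dots) = x_1 \cdots x_n.$$

A finite product of metric spaces will carry the maximum metric. The
{\em uniform direct limit} of a tower $Y_1 \subset Y_2 \subset \cdots$ of metric
spaces is $\bigcup_n Y_n$ with the strongest uniformity for which all the
inclusions are uniformly continuous. Let $(W,o)$ be a pointed space. Following
\cite{BR}, we call a subset $A$ of a metric space $Y$ {\em $W$-complemented} if
there is a homeomorphism $\Gamma : A \times W \to Y$ such that
\begin{itemize}
\item[(C1)] for each neighborhood $V$ of $o$, the set $\Gamma(A \times V)$
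contains the $\e$-neighborhood of $A$ for some $\e > 0$,
\item[(C2)] $d(\Gamma(a,w), a) \to 0$ uniformly in $a \in A$ as $w \to o$.
\end{itemize}

\begin{theorem}[{\rm\cite[Proposition 2.3, Theorems 1.5 and 1.6]{BR}}]
\label{thm_BR} \mbox{}
\begin{enumerate}
\item A small box product of pointed metric spaces has the topology of the
uniform direct limit of its finite products.
\item Theorem~\ref{thm_box} holds if infinitely many $X_n$ are locally compact
and have non-isolated base points.
\item Let $(Y_n)_{n\in\IN}$ be a tower of metric spaces homeomorphic to (open
subsets of) Hilbert spaces. Suppose each $Y_n$ is $W_n$-complemented in
$Y_{n+1}$, where the base point of $W_n$ is a strong $Z$-set in $W_n$. Then the
uniform direct limit of the tower is homeomorphic to (an open subset of) an
LF-space.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%

\section{Rays in a metrizable group $G$}

Throughout this section $G$ is a metrizable group with a left invariant
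admissible metric $d$. Let $B(g,r)$ denote the open ball of radius $r$ about
$g$, and put $B(r) = B(e,r)$ and $|g| = d(e,g)$. Then
$$d(g, gh) = |h|, \quad |gh| \leq |g| + |h| \quad \text{and} \quad
gB(r) = B(g,r).$$
A family of points or sets is {\em $r$-separated} if any two members with
distinct indices are at distance at least $r$.

\subsection{Uniformly proper rays}

By a {\em ray} we mean a map $\gamma : [0,\infty) \to G$ with $\gamma(0) = e$.
It is {\em $\delta$-proper} if $\gamma^{-1}(B(g,\delta))$ is bounded for every
$g \in G$. For a subset $P \subset G$ containing $e$, let $P(r)$ denote the
path component of $e$ in $P \cap B(r)$. We say that $P$ is {\em wide} if none
of the sets $P(r)$, $r > 0$, is totally bounded.

\begin{lemma}\label{lem_wide}
\begin{enumerate}
\item If $G$ is completely metrizable, locally path-connected and not locally
compact, then $G$ is wide.
\item If $G$ is a linear metric space, then every non-separable convex set
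$P \subset G$ containing $0$ is wide.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The metric $d'(x,y) = d(x,y) + d(x^{-1},y^{-1})$ is complete. Indeed, the
completion of $(G,d')$ is a topological group in which $G$ is a dense
$G_\delta$ subgroup, so by Baire's theorem $G$ has only one coset. The set
$G(r)$ is a neighborhood of $e$. If it were totally bounded for $d$, then
$G(r) \cap G(r)^{-1}$ would be totally bounded for $d'$, and its closure would
be a compact neighborhood of $e$.

(2) Take a balanced neighborhood $U \subset B(r)$ of $0$. Then $P \cap U$ is
star-shaped, so it lies in $P(r)$. Since
$P \subset \bigcup_{n\in\IN} n(P \cap U)$, the set $P \cap U$ is not separable,
and hence not totally bounded.
\end{proof}

The next lemma is where the factorization of \cite{BMSY} enters. One factor of
the ray moves on the odd intervals and the other on the even ones. On each
interval, the factor at rest keeps the ray away from the other pieces of the
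same parity. The device of moving compact sets apart by means of a separated
set goes back to \cite{DT}.

\begin{lemma}\label{lem_ray}
If $P \subset G$ is wide, then for each $r > 0$ there exist $\delta > 0$ and a
$\delta$-proper ray with values in $PP \cap B(r)$.
\end{lemma}

\begin{proof}
Choose $a \in (0, r/2)$ and a $3a$-separated sequence $(u_i)_{i\geq1}$ in
$P(r/2)$. Next choose $b \in (0,a)$ and an infinite $3b$-separated set
$V \subset P(a)$. We note that
\begin{itemize}
\item[$(*)$] for each compact set $C \subset G$ there is $v \in V$ with
$d(v,C) \geq b$.
\end{itemize}
In fact, finitely many balls of radius $b/2$ cover $C$, and each of the
concentric balls of radius $3b/2$ contains at most one point of $V$.

Let $L_i = [i,i+1]$ $(i \geq 0)$ and $u_0 = e$. Since $P(r/2)$ is
path-connected, there is a map
$$\alpha : [0,\infty) \to P(r/2) \quad \text{with} \quad
\alpha(L_{2i}) = \{u_i\} \ \ (i \geq 0).$$
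By induction we pick $v_i \in V$ so that the compact sets
$A_i = \alpha(L_{2i-1})v_i$ $(i \geq 1)$ are $b$-separated. By the left
invariance of $d$, it is enough to apply $(*)$ to
$C = \alpha(L_{2i-1})^{-1}(A_1 \cup \dots \cup A_{i-1})$. Since $P(a)$ is
path-connected, there is a map
$$\beta : [0,\infty) \to P(a) \quad \text{with} \quad \beta(0) = e, \quad
\beta(L_{2i-1}) = \{v_i\} \ \ (i \geq 1).$$

The pointwise product $\gamma = \alpha\beta$ is a ray in $PP \cap B(r)$. Its
odd pieces $\gamma(L_{2i-1}) = A_i$ are $b$-separated, and its even pieces
$\gamma(L_{2i}) \subset B(u_i,a)$ $(i \geq 1)$ are $a$-separated. A ball of
radius $b/2$ meets at most one piece of each kind. Hence $\gamma$ is
$(b/2)$-proper.
\end{proof}

\subsection{Cosets of a separable subgroup}

Suppose $H$ is a separable closed subgroup of $G$. We call a family $\D$ of
subsets of $G$ {\em $H$-locally finite} if each point of $G$ has a neighborhood
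$U$ such that $UH$ meets only finitely many members of $\D$. The argument for
the next lemma is familiar from the theory of open maps with separable fibers
(cf.\ \cite{Han}).

\begin{lemma}\label{lem_cover}
For each $\delta > 0$ there are $H$-locally finite families
$\D_1 \subset \D_2 \subset \cdots$ of open sets of diameter $< \delta$ such
that $\bigcup_{n\in\IN} \D_n$ covers $G$.
\end{lemma}

\begin{proof}
The projection $\pi : G \to G/H = \{ gH : g \in G\}$ is open. The space $G/H$
is metrized by the distance between cosets in a right invariant metric on $G$.
Take a base $\bigcup_{m\in\IN} \OO_m$ of $G/H$, where each $\OO_m$ is a
discrete family of non-empty open sets. Take also a $\sigma$-discrete open
cover $\B$ of $G$ by sets of diameter $< \delta$.

Each coset $gH$ is separable, so it meets only countably many members of $\B$.
Therefore, for each $O \in \OO_m$ only countably many $B \in \B$ satisfy
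$O \subset \pi(B)$. List them as $B_{O,1}, B_{O,2}, \dots$, adding empty sets
if necessary, and put
$$\D_n = \{\, B_{O,j} \cap \pi^{-1}(O) :
O \in \OO_1 \cup \dots \cup \OO_n, \ j \leq n \,\}.$$
This family is $H$-locally finite, because $\OO_1 \cup \dots \cup \OO_n$ is
locally finite in $G/H$. Any $g \in G$ lies in some $B \in \B$. Since $\pi(B)$
is open, we have $\pi(g) \in O \subset \pi(B)$ for some $m$ and $O \in \OO_m$.
Then $B = B_{O,j}$ for some $j$, and $\D_n$ covers $g$ for $n \geq \max\{m,j\}$.
\end{proof}

\begin{lemma}\label{lem_push}
Let $\gamma$ be a $3\delta$-proper ray with values in $H$ and $\D$ an
$H$-locally finite family of sets of diameter $< \delta$. Then there is a map
$\theta : G \to [0,\infty)$ such that
$$g\,\gamma(\theta(g))\,h \notin \textstyle\bigcup \D \quad
\text{for all $g \in G$ and $h \in H \cap B(\delta)$.}$$
\end{lemma}

\begin{proof}
Each $x \in G$ has an open neighborhood $U_x$ such that $U_xH$ meets only
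finitely many members $D_1, \dots, D_m$ of $\D$. Pick $y_j \in D_j$ and shrink
$U_x$ so that $d(g^{-1}y_j, x^{-1}y_j) < \delta$ for all $g \in U_x$ and
$j \leq m$.

Suppose $g \in U_x$, $h \in H \cap B(\delta)$ and
$g\gamma(t)h \in \bigcup\D$. Since $\gamma(t)h \in H$, we have
$g\gamma(t)h \in D_j$ for some $j \leq m$, whence
$$d(\gamma(t), x^{-1}y_j) \leq
|h| + d(g\gamma(t)h, y_j) + d(g^{-1}y_j, x^{-1}y_j) < 3\delta.$$
Thus $t$ lies in the bounded set
$\bigcup_{j \leq m} \gamma^{-1}(B(x^{-1}y_j, 3\delta))$. So there is
$T_x \geq 0$ such that $g\gamma(t)h \notin \bigcup\D$ whenever $g \in U_x$,
$h \in H \cap B(\delta)$ and $t \geq T_x$.

Take a locally finite partition of unity $(\varphi_x)_{x\in G}$ subordinate to
$(U_x)_{x\in G}$ and let $\theta = \sum_x T_x\varphi_x$. For each $g \in G$
there is $x$ with $g \in U_x$ and $\theta(g) \geq T_x$, which gives the
assertion.
\end{proof}

%%%%%%%%%%%%%%

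\section{Topological type of ANR groups and convex sets}

Here we prove Theorems~\ref{thm_group} and~\ref{thm_convex}, keeping the
notation of Section 3. An open cover need not have a Lebesgue number, so we
have to use rays of all sizes. They are combined by the multiplication map
$p : \cbox_{k\in\IN} G \to G$. In the next lemma the function $\mu$ selects the
size to be used at each point.

\begin{lemma}\label{lem_product}
Let $(P_k)_{k\in\IN}$ be wide subsets of $G$, and let $f : X \to G$ and
$\mu : X \to [1,\infty)$ be maps on a space $X$. Then there are maps
$s_n = (s_{n,k})_{k\in\IN} : X \to \cbox_{k\in\IN} G$ $(n \in \IN)$ such that,
with $f_n(x) = f(x) \cdot p(s_n(x))$, the following hold:
\begin{itemize}
\item[(a)] $s_{n,k}(x) \in P_kP_k$, and $s_{n,k}(x) = e$ if
$|\mu(x) - k| \geq 1$,
\item[(b)] $d(f_n(x), f(x)) < 2^{2-\mu(x)}$,
\item[(c)] for each $c \geq 1$ the family
$\big(f_n(\mu^{-1}([1,c]))\big)_{n\in\IN}$ is locally finite in $G$.
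\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta_0 = 1$. By Lemma~\ref{lem_ray} we inductively obtain $\delta_k > 0$
and $3\delta_k$-proper rays $\gamma_k$ $(k \in \IN)$ with values in
$$P_kP_k \cap B(2^{-k}) \cap B(\delta_{k-1}).$$
The closed subgroup $H$ generated by the images of all $\gamma_k$ is separable.
For each $k$, Lemma~\ref{lem_cover} applied to $H$ and $\delta_k$ gives
families $\D_{1,k} \subset \D_{2,k} \subset \cdots$. Let
$\theta_{n,k} : G \to [0,\infty)$ be the map given by Lemma~\ref{lem_push} for
$\gamma_k$ and $\D_{n,k}$. Choose maps $\lambda_k : X \to [0,1]$ with
$$\lambda_k(x) = 1 \ \text{ if } |\mu(x) - k| \leq 1/2, \qquad
\lambda_k(x) = 0 \ \text{ if } |\mu(x) - k| \geq 1.$$
For each $n$ we start with $g_{n,0} = f$ and define, by induction on $k$,
$$s_{n,k}(x) = \gamma_k\big(\lambda_k(x)\,\theta_{n,k}(g_{n,k-1}(x))\big),
\qquad g_{n,k}(x) = g_{n,k-1}(x)\,s_{n,k}(x).$$
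Then (a) holds. Locally all but finitely many $s_{n,k}$ are constantly $e$, so
$s_n$ and $f_n$ are continuous. The estimate (b) follows from
$$|p(s_n(x))| \leq \sum_{k > \mu(x)-1} 2^{-k} < 2^{2-\mu(x)}.$$

To verify (c), suppose $|\mu(x) - k| \leq 1/2$. Then $\lambda_k(x) = 1$ and
$s_{n,j}(x) = e$ for $j \geq k+2$. Writing $g = g_{n,k-1}(x)$, we have
$$f_n(x) = g\,\gamma_k(\theta_{n,k}(g))\,s_{n,k+1}(x), \qquad
s_{n,k+1}(x) \in H \cap B(\delta_k).$$
Hence $f_n(x) \notin \bigcup \D_{n,k}$. Now let $y \in G$. There is $m \in \IN$
such that for each $k \leq c+1$ some $D_k \in \D_{m,k}$ contains $y$. If
$\mu(x) \leq c$, then $|\mu(x) - k| \leq 1/2$ for some $k \leq c+1$, so that
$f_n(x) \notin D_k$ for all $n \geq m$. Thus the neighborhood
$\bigcap_{k \leq c+1} D_k$ of $y$ misses $f_n(\mu^{-1}([1,c]))$ for all
$n \geq m$.
\end{proof}

\begin{proposition}\label{prop_LFAP}
A space $X$ has LFAP in each of the following cases:
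\begin{enumerate}
\item $X = G$ is a wide metrizable group,
\item $X$ is a non-separable convex set in a linear metric space $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given an open cover $\U$ of $X$, let $\ell(x)$ be the supremum of those
$r \leq 1$ for which $X \cap B(x,r)$ lies in a member of $\U$. The function
$\ell : X \to (0,1]$ is $1$-Lipschitz. In each case we choose $P_k$, $f$ and a
map $\e : X \to (0,1/2]$, and apply Lemma~\ref{lem_product} with
$\mu = 2 - \log_2\e$. The estimate (b) then reads $d(f_n(x),f(x)) < \e(x)$.

(1) Take $P_k = G$, $f = \id_G$ and $\e = \ell/2$. Then each $f_n$ is
$\U$-near to $\id_X$.

(2) We may assume that $0 \in X$. Each point of $X$ has a neighborhood $U$ and
a number $t_U \in (0,1/2]$ such that $t + |tx| < \ell(x)$ for all $x \in U$ and
$t \in [0,t_U]$. Averaging the numbers $t_U$ by a partition of unity, we get a
map $\e : X \to (0,1/2]$ with $\e(x) + |\e(x)x| < \ell(x)$. Take
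$$P_k = 2^{-k-1}X \quad \text{and} \quad f(x) = (1-\e(x))x.$$
The sets $P_k$ are wide by Lemma~\ref{lem_wide}\,(2), and
$P_k + P_k = 2^{-k}X$. Since $X$ is convex and contains $0$, it follows from
(a) that
$$p(s_n(x)) \in \Big(\sum_{k > \mu(x)-1} 2^{-k}\Big)X \subset \e(x)X.$$
Hence $f_n(x) \in X$. Moreover $d(f_n(x),x) < \e(x) + |\e(x)x| < \ell(x)$, so
$f_n$ is $\U$-near to $\id_X$.

In both cases it remains to see that $(f_n(X))_{n\in\IN}$ is locally finite in
$X$. Otherwise there are $n_1 < n_2 < \cdots$ and $x_i \in X$ such that
$f_{n_i}(x_i)$ converges to a point $y \in X$. By (c) we have
$\mu(x_i) \to \infty$, that is, $\e(x_i) \to 0$. Then $f(x_i) \to y$ by (b). As
$x_i = f(x_i)$ in case (1) and $x_i = (1-\e(x_i))^{-1}f(x_i)$ in case (2), we
obtain $x_i \to y$. Therefore $\e(x_i) \to \e(y) > 0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_group}]
A group which is locally homeomorphic to a Hilbert space is first countable,
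and hence metrizable. For metrizable spaces both complete metrizability and the
ANR property are local, and a Hilbert space is an AR. This proves the ``only
if'' part.

Let $G$ be a completely metrizable AR (ANR) group. It is locally
path-connected, so its identity component $G_0$ is open, and $G = G_0$ in the
AR case.

(1) By Lemma~\ref{lem_wide}\,(1) and Proposition~\ref{prop_LFAP}\,(1), the
group $G$ has LFAP. By Theorem~\ref{thm_BZ}, $G \approx_{(\ell)} l_2(\tau)$ for
some infinite $\tau$. Then $G_0$ is generated by an open set of weight $\tau$,
so $\tau = \kappa$.

(2) The group $G_0$ is $\sigma$-compact, hence separable, and
Theorem~\ref{thm_DT} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_convex}]
The ``only if'' part is clear. The ``if'' part follows from
Proposition~\ref{prop_LFAP}\,(2) and Theorem~\ref{thm_BZ}.
\end{proof}

%%%%%%%%%%%%%%

\section{Topological type of $\cbox_{n\in\IN} X_n$}

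The base point of an ANR $X$ need not be a strong $Z$-set, but the point
$(*,0)$ is always a strong $Z$-set in $X \times [0,1]$. To exploit this, we
enlarge each finite product by an arc in the next factor and show that the new
tower is complemented. The first lemma adapts the reduced product argument of
\cite[Lemma 4.1]{BR} from points to compact sets.

Let $Z$ be a non-empty metric space, $X$ a metric space which is a completely
metrizable ANR, and $E$ an infinite-dimensional Hilbert space. We assume that
$Z \times X$ is homeomorphic to an open subset of $E$. Put
$W = X \times [0,1]$ and identify $X$ with $X \times \{0\}$. For a non-empty
compact set $A \subset X$ let
$$N(W,A) = \{\, (w,v) \in W \times E : \|v\| \leq d(w,A) \,\}.$$
This space deformation retracts onto $W = W \times \{0\}$, and
$d((w,v),A) = d(w,A)$ for each of its points.

\begin{lemma}\label{lem_reduced}
The space $N = N(W,A)$ is an $E$-manifold, and there is a homeomorphism
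$h : Z \times N \to Z \times W$ such that
$$d\big(h(z,w,v), (z,w)\big) \leq \tfrac12\, d(w,A).$$
\end{lemma}

\begin{proof}
The set $N$ is a retract of $W \times E$ by the fiberwise radial retraction, so
it is a completely metrizable ANR. Division of $v$ by $d(w,A)$ identifies
$N \setminus A$ with the product of $W \setminus A$ and the closed unit ball of
$E$. By Theorem~\ref{thm_Hilbert}\,(1),\,(2) this is an $E$-manifold. For
$\e \in (0,1)$ consider the map
$$\psi_\e : N \to N, \quad
\psi_\e(x,t,v) = \big(x, \max\{t, \e - d(x,A)\}, v\big).$$
It moves points by at most $\e$, it is the identity outside the
$\e$-neighborhood of $A$, and its image misses the $(\e/2)$-neighborhood of
$A$. Since $A$ is compact, $\psi_\e$ is $\U$-near to $\id_N$ for any given open
cover $\U$ once $\e$ is small. Thus $A$ is a strong $Z$-set, and $N$ is an
$E$-manifold by Theorem~\ref{thm_Hilbert}\,(5).

By Theorem~\ref{thm_Hilbert}\,(2), the space $Z \times (W \setminus A)$ is an
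$E$-manifold and the projection
$Z \times (N \setminus A) \to Z \times (W \setminus A)$ is a
near-homeomorphism. We approximate it by a homeomorphism $h$ satisfying the
required estimate, and extend $h$ by the identity on $Z \times A$. The estimate
implies
\begin{equation}\label{eq_dist}
\tfrac12\, d(w,A) \leq d\big(h(z,w,v), Z \times A\big)
\leq \tfrac32\, d(w,A).
\end{equation}
Together with $\|v\| \leq d(w,A)$, these inequalities show that $h$ and
$h^{-1}$ are also continuous at the points of $Z \times A$.
\end{proof}

\begin{lemma}\label{lem_compl}
Let $J \subset X$ be an arc and take a point $o \in J$ as the base point of
$W$. Then $\{o\}$ is a strong $Z$-set in $W$, and $Z \times J$ is
$W$-complemented in $Z \times W$.
\end{lemma}

\begin{proof}
For the first assertion restrict the maps $\psi_\e$ for $A = \{o\}$ to $W$.

For the second, put $W' = J \times W = (J \times X) \times [0,1]$ and
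$J' = J \times \{o\}$. Since $Z \times J \times X \approx Z \times X$,
Lemma~\ref{lem_reduced} applies to both $N = N(W,J)$ and $N' = N(W',J')$. It
gives homeomorphisms $h : Z \times N \to Z \times W$ and
$h' : Z \times N' \to Z \times W'$.

The composition of the projections $N' \to W' \to W$ with the inclusion
$W \subset N$ is a homotopy equivalence which sends $J'$ to $o$. By
Theorem~\ref{thm_Hilbert}\,(3) it is homotopic to a homeomorphism
$u : N' \to N$. Both $u|_{J'}$ and the embedding $J' \to N$, $(a,o) \mapsto a$,
are homotopic to the constant map $o$. By Theorem~\ref{thm_Hilbert}\,(4) we may
therefore assume that $u(a,o) = a$ for all $a \in J$. Define
$$\Gamma = h \circ (\id_Z \times u) \circ (h')^{-1} :
(Z \times J) \times W \to Z \times W.$$

Take any sequence $\xi_i = (z_i,a_i,w_i)$ in $Z \times J \times W$ and write
$(h')^{-1}(\xi_i) = (z_i',y_i)$ with $y_i \in N'$. By \eqref{eq_dist} and the
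compactness of $J$, the following four conditions are equivalent:
$$w_i \to o, \qquad d(y_i,J') \to 0, \qquad d(u(y_i),J) \to 0, \qquad
d(\Gamma(\xi_i), Z \times J) \to 0.$$
This proves (C1). Suppose these conditions hold. The estimate for $h'$ gives
$d(z_i',z_i) \to 0$ and $d(y_i,(a_i,o)) \to 0$. Since $J'$ is compact,
$d(u(y_i),a_i) \to 0$. The estimate for $h$ now gives
$d(\Gamma(\xi_i),(z_i,a_i)) \to 0$, which proves (C2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_box}]
Put $Z_n = X_1 \times \dots \times X_n$. Each $X_n$ is a retract of $Z_n$, and
hence a completely metrizable ANR. We fix an admissible metric on each $X_n$.

First suppose $*_n$ is isolated in $X_n$ for all $n$ greater than some $m$. If
all these $X_n$ are singletons, then $\cbox_{n\in\IN} X_n = Z_m$. This is always
so when each $Z_n$ is homeomorphic to a Hilbert space. Otherwise, note that
$Z_m$ is open in $Z_n$ for $n \geq m$, so all these $Z_n$ are homeomorphic to
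open subsets of the same Hilbert space $E \neq 0$. The small box product is the
topological sum of $Z_m$ and the spaces $Z_n \setminus Z_{n-1}$ $(n > m)$. As a
countable sum of open subsets of $E$, it embeds in $E$ as an open set.

Now suppose infinitely many base points are non-isolated. If every $Z_n$ is
finite-dimensional, then every $X_n$ is locally compact and
Theorem~\ref{thm_BR}\,(2) applies. In the remaining case we group the factors
into consecutive finite blocks, which does not change the small box product.
Thus we may assume that every $Z_n$ is infinite-dimensional and that no $*_n$ is
isolated. Then $X_n$ contains an arc $J_n$ with the endpoint $*_n$. Let
$$Y_n = Z_n \times J_{n+1}, \quad \text{so that} \quad
Z_n \subset Y_n \subset Z_{n+1}.$$
The towers $(Y_n)_{n\in\IN}$ and $(Z_n)_{n\in\IN}$ have the same uniform direct
limit, which is $\cbox_{n\in\IN} X_n$ by Theorem~\ref{thm_BR}\,(1). We have
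$Y_n \approx Z_n$ by Theorem~\ref{thm_Hilbert}\,(2). Identify
$(J_{n+2}, *_{n+2})$ with $([0,1],0)$ and put $W_n = X_{n+1} \times [0,1]$, so
that $Y_{n+1} = Z_n \times W_n$. By Lemma~\ref{lem_compl}, $Y_n$ is
$W_n$-complemented in $Y_{n+1}$ and the base point of $W_n$ is a strong
$Z$-set. The assertion follows from Theorem~\ref{thm_BR}\,(3).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_tower}]
Put $X_1 = G_1$ and $X_{n+1} = G_{n+1}/G_n$. By \cite[Theorem 1.4]{BMRSY}, the
openness of $p$ and the (local) triviality of the bundles imply that
$G \approx_{(\ell)} \cbox_{n\in\IN} X_n$. The (local) triviality also gives
$X_1 \times \dots \times X_n \approx_{(\ell)} G_n$, and $G_n$ is (locally)
homeomorphic to a Hilbert space by Theorem~\ref{thm_group}. In the AR case
Theorem~\ref{thm_box} applies at once.

Consider the ANR case. The space $\cbox_{n\in\IN} X_n$ is homogeneous, so we may
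replace each $X_n$ by an open neighborhood of its base point. If all $G_n$ are
locally compact, then they are Lie groups, and we take Euclidean neighborhoods.
Otherwise we take the components of the base points and join finitely many
initial factors into one. All finite products are then connected
infinite-dimensional Hilbert manifolds, and they embed in Hilbert spaces as open
sets by Theorem~\ref{thm_Hilbert}\,(3). In either case Theorem~\ref{thm_box}
gives the conclusion.
\end{proof}

\end{document}
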